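\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hg}{{\hat g}}
\newcommand{\hF}{{\hat F}}
\newcommand{\htheta}{{\hat\theta}}
\newcommand{\Weyl}{\nabla^{\mathrm{w}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{An Explicit Connection for HKT-Spaces\\
with Parallel Potential One-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hspace{.15in}
Ornea, Poon and Swann identified closed parallel potential 1-forms on
HKT-spaces with $D(2,1;-1)$-symmetries. They constructed such spaces from
locally conformally hyperk\"ahler manifolds, and recognized the resulting
examples by their torsion. Short proofs of all three results are given. The
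first comes from one formula for Lie derivatives. The other two are read off
together from one explicit connection.

\section*{Introduction}

An HKT-space is a hyperhermitian manifold whose metric and complex structures
are preserved by a connection with skew torsion \cite{GP}. Michelson and
Strominger \cite{MS} related vector fields on these spaces to the
superalgebras $D(2,1;\alpha)$. The value $\alpha=-1$ is the subject of
\cite{OPS}, where Ornea, Poon and Swann prove the following results. They
appear below as Theorems \ref{symmetry}, \ref{construction} and
\ref{inverse}.

{\it A vector field $V$ on an HKT-space, with dual 1-form $\htheta$, is a
$D(2,1;-1)$-symmetry exactly when $-2\htheta$ is a closed parallel potential
1-form.}

{\it Take a locally conformally hyperk\"ahler metric with parallel unit Lee
field $V$, and halve it on the quaternionic line through $V$. The result is
an HKT-metric for which $V$ is a $D(2,1;-1)$-symmetry. An HKT-space with such
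a symmetry arises in this way exactly when $V$ has squared length $\frac12$
and the torsion is the cubic expression \eqref{cubic}.}

Recent work \cite{GV} still refers to \cite{OPS} for this construction, and
we know of no other proof of the full set of results. The argument there
treats the Lie derivatives of the fundamental forms case by case, using
Cartan's formula and the type of the torsion. For the construction, it quotes
the structure equations and the symmetries of a parallel Lee form, and checks
a differential criterion for the existence of an HKT-connection. The
potential, its parallelism and the converse then each need a further
computation.

We write down the connection instead. Formula \eqref{connection} makes sense
for any unit vector field on any hyperhermitian manifold, and four algebraic
properties of it are checked in Lemma \ref{main}. These give the
HKT-condition, the parallelism, the torsion and the converse. For the first
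result, we observe that the potential equations and the equations
$\Lie_{I_rV}I_s=I_t$ are the same tensor identities. No 2-form is ever
differentiated. Apart from elementary facts on connections, the only outside
result in the proofs is the uniqueness of the HKT-connection, which the
statements already presuppose.

Several ingredients are not new. Lemma \ref{killing} and the idea of its proof
come from \cite{PSa} and \cite[Lemma 5]{OPS}. Poon and Swann
\cite[Section 2]{PSb} derive from the symmetry an equation for the torsion
which amounts to one direction of our use of \eqref{key}. Locally, the halved
metric is the one whose potential is the logarithm of a hyperk\"ahler
potential \cite{GP} \cite[Section 3]{PSb}. The closest relative of
\eqref{connection} is the canonical connection of Agricola and Dileo
\cite{AD} on a $3$-$(\alpha,\delta)$-Sasaki manifold with $\delta=2\alpha$.
It is the odd-dimensional counterpart, with parallel structure tensors and
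cubic torsion. What we add is the closed formula, valid without any
differential hypothesis, and its use in both directions.

\section{HKT-Spaces and Lie Derivatives}

Let $M$ be a connected manifold with integrable complex structures $I_1$,
$I_2$ and $I_3=I_1I_2=-I_2I_1$. We write $I_0$ for the identity, and identify
the real span of $I_0,\dots,I_3$ with the quaternions $\HH$. The index $a$
runs from $0$ to $3$, and $r,s,t$ run from $1$ to $3$. A Riemannian metric
$\hg$ is \emph{hyperhermitian} if each $I_r$ is orthogonal. As in \cite{OPS},
we put $\hF_r(X,Y)=\hg(I_rX,Y)$, normalize exterior products by determinants,
and for a $k$-form $\omega$ set
\[
(I_r\omega)(X_1,\dots,X_k)=(-1)^k\omega(I_rX_1,\dots,I_rX_k),
\qquad d_r\omega=(-1)^kI_rdI_r\omega .
\]

\begin{definition}
A hyperhermitian metric $\hg$ is \emph{HKT} if some connection $D$ preserves
$\hg,I_1,I_2,I_3$ and has torsion $T$ such that $c(X,Y,Z)=\hg(T(X,Y),Z)$ is
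a 3-form.
\end{definition}

There is at most one such $D$, since it must be the Bismut connection of
$(\hg,I_1)$ \cite{Gauduchon2}. It is called the HKT-connection.

\begin{definition}
A 1-form $\omega$, with $\omega_r=I_r\omega$, is a \emph{potential 1-form} if
$\hF_r=\frac12(d\omega_r+d_s\omega_t)$ for each cyclic permutation $(r,s,t)$
of $(1,2,3)$.
\end{definition}

For a vector field $V$ we write $\htheta_a=\hg(I_aV,\cdot)$ and
$\htheta=\htheta_0$, so that $\htheta_r=I_r\htheta$. Since
$d_s\omega_t=-I_sd\omega_r$, the form $-2\htheta$ is a potential 1-form if
and only if
\begin{equation}\label{potential}
\hF_r=I_sd\htheta_r-d\htheta_r\qquad\mbox{for all cyclic $(r,s,t)$.}
\end{equation}

\begin{definition}
A vector field $V$ on an HKT-space is a \emph{$D(2,1;-1)$-symmetry} if, for
all $a,r,s$,
\[
d\htheta=0,\qquad \Lie_{I_aV}\hg=0,\qquad
\Lie_{I_rV}I_s=\sum_t\epsilon^{rst}I_t .
\]
\end{definition}

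We compute Lie derivatives by a classical device \cite[Chapter VI]{KN}. Given
any connection $D$ with torsion $T$ and any vector field $W$, put
\[
A_WX=D_WX-[W,X]=D_XW+T(W,X).
\]
If $D$ preserves an endomorphism $I$, respectively a metric $\hg$, then the
Leibniz rule gives
\begin{equation}\label{lie}
\Lie_WI=[I,A_W],\qquad
(\Lie_W\hg)(X,Y)=\hg(A_WX,Y)+\hg(X,A_WY).
\end{equation}

\section{Potential Forms and Symmetries}

In this section $\hg$ is an HKT-metric and $D$ is its HKT-connection.

\begin{lemma}\label{killing}
The four vector fields $I_aV$ are Killing if and only if $DV=0$.
\end{lemma}
\bproof
Let $B=DV$. Each endomorphism $T(W,\cdot)$ is skew, so by \eqref{lie} the
field $I_aV$ is Killing exactly when $I_aB$ is skew. This holds if $B=0$.
Conversely, if $B$ and $I_rB$ are skew, then $BI_r=(I_rB)^*=-I_rB$. As $B$
anticommutes with $I_1$ and $I_2$, it commutes with $I_3$. It also
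anticommutes with $I_3$, so $B=0$.
\eproof

\begin{theorem}[{\cite[Corollary 9, Proposition 11]{OPS}}]\label{symmetry}
A vector field $V$ is a $D(2,1;-1)$-symmetry if and only if $-2\htheta$ is a
closed, $D$-parallel potential 1-form. In that case $\Lie_VI_r=0$ as well.
\end{theorem}
\bproof
By Lemma \ref{killing}, either condition implies $DV=0$ and $d\htheta=0$, so
we assume these. The fields $I_aV$ are then parallel and Killing. For
$W=I_aV$,
\[
d\htheta_a(X,Y)=\htheta_a(T(X,Y))=c(W,X,Y)=\hg(A_WX,Y).
\]
By \eqref{lie} we have $I_s\Lie_WI_s=-I_sA_WI_s-A_W$. Lowering an index,
\begin{equation}\label{key}
\hg\bigl(I_s(\Lie_{I_aV}I_s)\,\cdot\,,\,\cdot\,\bigr)
=I_sd\htheta_a-d\htheta_a .
\end{equation}
For cyclic $(r,s,t)$ we have $I_r=I_sI_t$. Hence \eqref{key} with $a=r$ shows
that the potential equations \eqref{potential} are equivalent to
\begin{equation}\label{cyclic}
\Lie_{I_rV}I_s=I_t\qquad\mbox{for all cyclic $(r,s,t)$.}
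\end{equation}

The remaining symmetry equations follow from these. Indeed, \eqref{key} with
$a=0$ gives $\Lie_VI_r=0$. The vanishing of the Nijenhuis tensor of $I_r$
says that $\Lie_{I_rV}I_r=I_r\Lie_VI_r$, so $\Lie_{I_rV}I_r=0$. Finally,
\eqref{cyclic} gives $\Lie_{I_rV}I_t=\Lie_{I_rV}(I_rI_s)=I_rI_t=-I_s$.
\eproof

\section{The Connection of a Unit Vector Field}

Now let $g$ be any hyperhermitian metric, $\nabla$ its Levi-Civita
connection, and $V$ any vector field with $g(V,V)=1$. Put
$\theta_a=g(I_aV,\cdot)$ and $\theta=\theta_0$. The fields $I_aV$ form an
orthonormal frame of $\HH V$. Halving $g$ on $\HH V$, and leaving it
unchanged on the orthogonal complement, gives a hyperhermitian metric $\hg$
with
\begin{equation}\label{metrics}
\hg=g-\frac12\sum_a\theta_a\otimes\theta_a,\qquad
\htheta_a=\frac12\theta_a,\qquad
g=\hg+2\sum_a\htheta_a\otimes\htheta_a .
\end{equation}
Every hyperhermitian $\hg$ with $\hg(V,V)=\frac12$ comes from a unique $g$,
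found by doubling on $\HH V$. By \eqref{metrics}, a connection preserving $V$
and the $I_r$ preserves $g$ if and only if it preserves $\hg$.

For vectors $U$ and $W$, let $U\wedge W$ be the $g$-skew endomorphism
$Y\mapsto g(U,Y)W-g(W,Y)U$. The Weyl connection of $(g,\theta)$ is the
torsion-free connection
\begin{equation}\label{weyl}
\Weyl_XY=\nabla_XY-\tfrac12\bigl(\theta(X)Y+\theta(Y)X-g(X,Y)V\bigr).
\end{equation}
Define $\hat X$ by $g(\hat X,\cdot)=\hg(X,\cdot)$, and put
$Q_X=\sum_aI_aV\wedge I_a\hat X$. Our connection is
\begin{equation}\label{connection}
D^0_X=\nabla_X+\tfrac12\bigl(Q_X-V\wedge X\bigr)
     =\Weyl_X+\tfrac12\bigl(Q_X+\theta(X)I_0\bigr).
\end{equation}

\begin{lemma}\label{main}
The connection $D^0$ has the following properties:
\par (i) $D^0g=0$.
\par (ii) $D^0I_r=\Weyl I_r$.
\par (iii) $D^0V=\nabla V$.
\par (iv) If $T^0$ is its torsion, then $\hg(T^0(\cdot,\cdot),\cdot)$ is the
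3-form
\begin{equation}\label{cubic}
c_V=-\sum_r\htheta_r\wedge\hF_r
    +2\,\htheta_1\wedge\htheta_2\wedge\htheta_3 .
\end{equation}
\end{lemma}
\bproof
The first expression in \eqref{connection} adds a $g$-skew endomorphism to
$\nabla_X$, which proves (i). Conjugation by $I_r$ takes $U\wedge W$ to
$I_rU\wedge I_rW$, so it permutes the four summands of $Q_X$. Thus $Q_X$
commutes with $I_r$, and the second expression proves (ii).

To vectors $X$ and $Y$ attach the quaternions $x=\sum_a\theta_a(X)I_a$ and
$y=\sum_a\theta_a(Y)I_a$. Then $\hat X=X-\frac12xV$ and
$g(I_a\hat X,Y)=\hg(I_aX,Y)$, so
\begin{equation}\label{Q}
Q_XY=yX-\tfrac12yxV-\hg(X,Y)V-\sum_r\hF_r(X,Y)I_rV .
\end{equation}
For $Y=V$ we have $y=1$, $\hg(X,V)=\frac12\theta(X)$ and
$\hF_r(X,V)=-\frac12\theta_r(X)$. Therefore
\[
Q_XV=X-\tfrac12(x+\bar x)V=X-\theta(X)V=(V\wedge X)V,
\]
which proves (iii).

Since $\Weyl$ is torsion-free,
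$2T^0(X,Y)=Q_XY-Q_YX+\theta(X)Y-\theta(Y)X$. Substitute \eqref{Q}. The last
two terms cancel the contribution of the real parts of $x$ and $y$ to
$yX-xY$, leaving
\[
T^0(X,Y)=\sum_r\Bigl(\htheta_r(Y)I_rX-\htheta_r(X)I_rY-\hF_r(X,Y)I_rV\Bigr)
+\tfrac14(xy-yx)V .
\]
Take the $\hg$-inner product with $Z$. The $r$-th summand gives
$-(\htheta_r\wedge\hF_r)(X,Y,Z)$. The last term is
$2\sum(\htheta_r\wedge\htheta_s)(X,Y)\,I_tV$, summed over cyclic $(r,s,t)$,
so it gives $2(\htheta_1\wedge\htheta_2\wedge\htheta_3)(X,Y,Z)$. This proves
(iv).
\eproof

\section{Locally Conformally Hyperk\"ahler Metrics and Cubic Torsion}

\begin{definition}
A hyperhermitian metric $g$ is \emph{locally conformally hyperk\"ahler} with
\emph{Lee form} $\theta$ if locally $\theta=df$ and the Levi-Civita
connection of $e^{-f}g$ preserves $I_1,I_2,I_3$. The $g$-dual of $\theta$ is
the \emph{Lee field}.
\end{definition}

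When $\theta=df$, formula \eqref{weyl} is the usual formula for the
Levi-Civita connection of $e^{-f}g$. Moreover, a $\nabla$-parallel 1-form is
closed. So $g$ is locally conformally hyperk\"ahler with parallel Lee field
$V$ if and only if
\begin{equation}\label{lchk}
\nabla V=0\qquad\mbox{and}\qquad\Weyl I_r=0\quad(r=1,2,3).
\end{equation}
A non-zero parallel Lee form has unit length after $g$ is multiplied by a
constant.

\begin{theorem}[{\cite[Theorems 14 and 17, Lemma 18]{OPS}}]
\label{construction}
Suppose that $g$ is locally conformally hyperk\"ahler and that its Lee form
$\theta$ is parallel and of unit length. Then the metric $\hg$ in
\eqref{metrics} is HKT, with connection $D^0$ and torsion form $c_V$. The Lee
field $V$ is a $D(2,1;-1)$-symmetry, and $-\theta=-2\htheta$ is a closed
parallel potential 1-form.
\end{theorem}
\bproof
By \eqref{lchk} and Lemma \ref{main}, the connection $D^0$ preserves $g$,
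the $I_r$ and $V$. Hence it preserves $\hg$. By part (iv) of the lemma it is
the HKT-connection of $\hg$, and $c=c_V$.

The form $\htheta=\frac12\theta$ is closed, and the fields $I_aV$ are Killing
for $\hg$ by Lemma \ref{killing}. Formula \eqref{weyl} gives
$\Weyl_XV=-\frac12X$. Applying \eqref{lie} to the torsion-free connection
$\Weyl$, we get
\[
\Lie_{I_rV}I_s=[I_s,-\tfrac12I_r]=\sum_t\epsilon^{rst}I_t .
\]
So $V$ is a $D(2,1;-1)$-symmetry, and Theorem \ref{symmetry} gives the last
assertion.
\eproof

\noindent{\bf Remark:}
The statement of \cite[Theorem 14]{OPS} names $\theta$ as the potential. With
the definitions used there and here the correct sign is $-\theta$, as in
Proposition 11 and Section 4 of that paper.

\medskip
\noindent{\bf Remark:}
Suppose that $M$ is compact and that $g$ is locally, but not globally,
conformally hyperk\"ahler. By a theorem of Gauduchon \cite{Gauduchon1}, some
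metric conformal to $g$ has non-zero parallel Lee form. Thus, as in
\cite{OPS}, the construction applies to every such manifold.

\medskip
The converse needs no further computation.

\begin{theorem}[{cf.\ \cite[Theorem 19]{OPS}}]\label{inverse}
Let $\hg$ be an HKT-metric with connection $D$ and torsion form $c$. Let $V$
be a vector field with $\hg(V,V)=\frac12$ at some point. Then these
conditions are equivalent:
\par (i) The metric $g=\hg+2\sum_a\htheta_a\otimes\htheta_a$ is locally
conformally hyperk\"ahler with parallel Lee field $V$.
\par (ii) $V$ is a $D(2,1;-1)$-symmetry and $c=c_V$.
\par (iii) $DV=0$ and $c=c_V$.

\noindent When they hold, the Lee form is $2\htheta$, it has unit length, and
$\hg$ is the metric obtained from $g$ in Theorem \ref{construction}.
\end{theorem}
\bproof
Assume (i). The function $g(V,V)=\hg(V,V)+2\hg(V,V)^2$ is constant, and it
equals $1$ at the given point. So $\hg(V,V)=\frac12$ everywhere, and $g$ and
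$\hg$ are related by \eqref{metrics}. This gives the final assertion, and
Theorem \ref{construction} gives (ii). By Lemma \ref{killing}, (ii) implies
(iii).

Assume (iii). Then $\hg(V,V)=\frac12$ everywhere, so \eqref{metrics} and
Lemma \ref{main} apply. Both $D$ and $D^0$ preserve $g$, and they have the
same torsion because $c=c_V$. A metric connection is determined by its
torsion, so $D=D^0$. The lemma now gives $\nabla V=DV=0$ and
$\Weyl I_r=DI_r=0$. This is \eqref{lchk}, which proves (i).
\eproof

\noindent{\bf Remark:}
Theorem 19 of \cite{OPS} is the implication from (ii) to (i), under the
additional hypothesis that $\htheta$ is a normalized multiple of the torsion
1-form $\tau(X)=\frac12\sum_ic(I_1X,e_i,I_1e_i)$. Here $e_1,\dots,e_{4m}$ is
a $\hg$-orthonormal frame. We did not use this hypothesis, and the
proportionality in fact follows from $c=c_V$ and $\hg(V,V)=\frac12$. The
contraction defining $\tau$ sends
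\[
\htheta_1\wedge\hF_1,\qquad \htheta_2\wedge\hF_2,\qquad
\htheta_3\wedge\hF_3,\qquad \htheta_1\wedge\htheta_2\wedge\htheta_3
\]
to $(2m-1)\htheta$, $\htheta$, $\htheta$ and $\frac12\htheta$ respectively.
Hence $\tau=-2m\htheta$, and $V$ is determined by the HKT-structure. A
different factor is printed in \cite{OPS}; its value plays no part in the
proofs above.

\begin{thebibliography}{99}

\bibitem{AD} I.~Agricola and G.~Dileo, Generalizations of 3-Sasakian
manifolds and skew torsion, {\it Adv. Geom.} {\bf 20} (2020), 331--374.
arXiv:1804.06700.

\bibitem{Gauduchon1} P.~Gauduchon, Structures de Weyl-Einstein, espaces de
twisteurs et vari\'et\'es de type $S^1\times S^3$, {\it J. Reine Angew.
Math.} {\bf 469} (1995), 1--50.

\bibitem{Gauduchon2} P.~Gauduchon, Hermitian connections and Dirac operators,
{\it Boll. Un. Mat. Ital. B} (7) {\bf 11} (1997), suppl., 257--288.

\bibitem{GV} G.~Gentili and L.~Vezzoni, HKT geometry on locally conformally
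hyperk\"ahler manifolds, preprint, 2026. arXiv:2610.07897.

\bibitem{GP} G.~Grantcharov and Y.~S.~Poon, Geometry of hyper-K\"ahler
connections with torsion, {\it Comm. Math. Phys.} {\bf 213} (2000), 19--37.
arXiv:math/9908015.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\it Foundations of Differential
Geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{MS} J.~Michelson and A.~Strominger, The geometry of (super)conformal
quantum mechanics, {\it Comm. Math. Phys.} {\bf 213} (2000), 1--17.

\bibitem{OPS} L.~Ornea, Y.~S.~Poon and A.~Swann, Potential 1-forms for
hyper-K\"ahler structures with torsion, {\it Classical Quantum Gravity}
{\bf 20} (2003), 1845--1856. Statement numbers refer to arXiv:math/0211427.

\bibitem{PSa} Y.~S.~Poon and A.~Swann, Potential functions of HKT spaces,
{\it Classical Quantum Gravity} {\bf 18} (2001), 4711--4714.

\bibitem{PSb} Y.~S.~Poon and A.~Swann, Superconformal symmetry and
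hyperK\"ahler manifolds with torsion, {\it Comm. Math. Phys.} {\bf 241}
(2003), 177--189. arXiv:math/0111276.

\end{thebibliography}

\end{document}
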